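\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\ovX}{\overline X}
\newcommand{\uk}{\underline\kappa}
\newcommand{\ok}{\overline\kappa}

\title{Global solutions, finite volume convergence and exponential equilibration for cross-diffusion systems with a moving interface}
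\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the vapor deposition model of Canc\`es, Cauvin-Vila, Chainais-Hillairet and Ehrlacher, in which a size-exclusion system and a Stefan-Maxwell system exchange matter through a moving interface. These authors proved that their cut-cell finite volume scheme has a solution on a fixed mesh. We prove that, up to a subsequence, the scheme converges to a global weak solution, uniformly on the whole time half-line and through the disappearance of a phase. We then prove their conjecture on the long-time behaviour: every weak solution converges exponentially fast to a stationary state. The rate is explicit, and the discrete solutions satisfy a similar estimate uniformly in the mesh. No smallness, regularity or pointwise positivity is required of the data. A phase must disappear in finite time strictly below the coexistence threshold, but it need not at the threshold. We also obtain weak-strong uniqueness, and uniqueness for piecewise $H^1$ data when the coefficients of each phase are close to each other.
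\end{abstract}

\section{Introduction}

In physical vapor deposition, a solid film grows on a substrate from a hot gaseous mixture, and the chemical species keep diffusing in the film as it grows. Bakhta and Ehrlacher \cite{BE} modelled the film alone, with prescribed incoming fluxes. Canc\`es, Cauvin-Vila, Chainais-Hillairet and Ehrlacher \cite{CCCE} added the gas. In their model the solid occupies $(0,X(t))$ and the gas $(X(t),1)$. The concentrations solve a different cross-diffusion system in each phase, and Butler-Volmer exchange laws drive the interface $X(t)$.

The main theorem of \cite{CCCE} states that, under a CFL condition, each step of a cut-cell finite volume scheme has a positive solution which conserves mass and dissipates the free energy. Two problems are left open in \cite[Section 6]{CCCE}. The first is the convergence of the scheme, and with it the existence of weak solutions. The second is the conjecture that solutions converge exponentially fast to a stationary state, together with its discrete version. This paper addresses both.

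\medskip

Much is known for a single phase in a fixed domain. Existence and exponential decay are proved in \cite{JS} for the Stefan-Maxwell system, and we refer to \cite{BE,HB} for the size-exclusion system. The bulk fluxes of the scheme come from the convergent schemes of \cite{CG,CEM}. Weak-strong uniqueness is studied in \cite{HB,HJT,GHJ}, and well-posedness for nearly equal coefficients in \cite{BBEP,SW}. Bothe \cite{Bo1,Bo2} recently obtained global strong solutions of the Stefan-Maxwell system for additive coefficients and for three species. Hopf and Tang \cite{HT} treat reaction-diffusion systems coupled through a fixed interface.

For moving boundaries without cross-diffusion, a scheme for concrete carbonation is shown to converge in \cite{CMZ}, after rescaling to a fixed domain. Dissipative models of an oxide layer are analysed in \cite{MVZ,CCD}. For the coupled model, we know of no earlier existence or long-time result beyond the stability of the two-phase equilibrium in an ODE reduction \cite[Proposition 2]{CCCE}.

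\medskip

Our results are the following.
\begin{itemize}
\item In Section~\ref{sec:model} we prove a functional inequality between the free energy and its dissipation, with a constant that does not degenerate when a phase becomes thin (Proposition~\ref{prop:FI}). It implies that every weak solution converges exponentially fast to a stationary state (Theorem~\ref{thm:long}). We also give two uniqueness criteria (Theorem~\ref{thm:unique}).
\item Section~\ref{sec:fv} recalls the scheme. In Section~\ref{sec:num} we prove its solvability under a weaker CFL condition than in \cite{CCCE} (Proposition~\ref{prop:step}) and its exponential decay uniformly in the mesh (Theorem~\ref{thm:discrete}). Our main result, Theorem~\ref{thm:conv}, is its convergence, uniformly for $t\in[0,\infty)$, to a global weak solution. The mesh may be modified at every time step, and no lower bound on the time step is imposed. We avoid summing the remeshing errors by working with primitives of the concentrations.
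\item Section~\ref{sec:ext} shows that the alternatives in Theorem~\ref{thm:long} do occur. The solid can disappear even when coexistence is favourable, as predicted in \cite[Section 2.4]{CCCE}. On the other hand, the finite-time disappearance expected there in the absence of a two-phase equilibrium fails in the borderline case.
\end{itemize}
We do not prove uniqueness for arbitrary coefficients, so convergence is in general along subsequences. This and one further limitation are discussed in Section~\ref{sec:persp}.

\section{Moving-interface coupled model}\label{sec:model}

This section concerns the continuous problem. After defining weak solutions, we show that all of them dissipate the free energy. We then study their long-time behaviour and their uniqueness. Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_r$ is the norm of $L^r(0,1)$.

\subsection{The model and its weak solutions}

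Let $n\ge2$, $Q=(0,\infty)\times(0,1)$, and
\[
\cA=\Big\{u\in\R_+^n:\sum_iu_i=1\Big\},\qquad \cV_0=\Big\{z\in\R^n:\sum_iz_i=0\Big\}.
\]
The phases are $\Omega_s(t)=(0,X(t))$ and $\Omega_g(t)=(X(t),1)$. For $\alpha\in\{s,g\}$, we write $\ell_\alpha(t)$ for the length of $\Omega_\alpha(t)$ and $Q_\alpha=\{(t,x)\in Q:x\in\Omega_\alpha(t)\}$. A superscript $\alpha$ on $c$ or $J$ denotes the trace at $X(t)$ from the phase $\alpha$. Given constants $\beta_i>0$ and $a_i=\sqrt{\beta_i}$, the model of \cite{CCCE} reads
\begin{subequations}\label{eq:model}
\begin{gather}
\partial_tc+\partial_xJ=0,\quad J=-A_\alpha(c)\partial_xc\ \text{ in }Q_\alpha,\qquad J=0\ \text{ at }x=0,1,\\
-J^s+X'c^s=-J^g+X'c^g=F,\qquad X'=\sum_iF_i,\\
F_i=a_ic_i^g-a_i^{-1}c_i^s\ \text{ if }0<X<1,\qquad F=0\ \text{ otherwise}.\label{eq:BV}
\end{gather}
\end{subequations}

The matrices are built from coefficients $\kappa^\alpha_{ij}=\kappa^\alpha_{ji}>0$, $i\ne j$, with minimum $\uk^\alpha$ and maximum $\ok^\alpha$. For $u\in\R^n_+$ set
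\[
(L_\alpha(u)z)_i=\uk^\alpha z_i+\sum_{j\ne i}(\kappa_{ij}^\alpha-\uk^\alpha)(u_jz_i-u_iz_j),\qquad A_s=L_s,\qquad A_g=L_g^{-1}.
\]
If $u\in\cA$ and $z\in\cV_0$, then $(L_\alpha(u)z)_i=\sum_{j\ne i}\kappa^\alpha_{ij}(u_jz_i-u_iz_j)$. So these are the size-exclusion and Stefan-Maxwell laws, in the extended form used by the scheme of \cite{CCCE}.

The data are $X^0\in[0,1]$ and a measurable map $\cin:(0,1)\to\cA$. As in \cite{CCCE}, every species is present: $m=\int_0^1\cin\,dx$ has positive entries. We use the constants
\[
B=\max_i\max(\beta_i,\beta_i^{-1}),\qquad V=\max_{i,j}|a_i-a_j^{-1}|,\qquad \nu=\min(\uk^s,1/\ok^g),\qquad \sigma=\frac{4\nu}{B(1+\nu)}.
\]

\begin{definition}\label{def:weak}
A \emph{weak solution} consists of a Lipschitz map $X:\R_+\to[0,1]$ with $X(0)=X^0$ and a measurable map $c:Q\to\cA$ with the following properties. For $\alpha\in\{s,g\}$, the derivative $\partial_xc$ in $Q_\alpha$ is square integrable over bounded time intervals. With $J=-A_\alpha(c)\partial_xc$, with $F$ given by \eqref{eq:BV}, and with $F_s=F$, $F_g=-F$,
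\begin{equation}\label{eq:weak}
\iint_{Q_\alpha}(c\cdot\partial_t\varphi+J\cdot\partial_x\varphi)+\int_{\Omega_\alpha(0)}\cin\cdot\varphi(0,\cdot)+\int_0^\infty F_\alpha(t)\cdot\varphi(t,X(t))\,dt=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times[0,1];\R^n)$. Its \emph{contact time} is
\[
T=\inf\{t\ge0:X(t)\in\{0,1\}\}\in[0,\infty].
\]
The solution is \emph{absorbing} if $T=\infty$ or if $X$ is constant on $[T,\infty)$.
\end{definition}

In \cite{CCCE} a phase which has disappeared is understood never to return. This corresponds to absorbing solutions, and we treat both notions. Test functions depending only on $t$ give $\frac d{dt}\int_{\Omega_\alpha}c=F_\alpha$. Hence $\int_0^1c=m$ and $X'=\sum_iF_i$. Moreover $|X'|\le V$, because $\sum_iF_i=\sum_{i,j}c_i^gc_j^s(a_i-a_j^{-1})$ when $0<X<1$.

\subsection{Properties of the cross-diffusion matrices}

For $u\in(0,\infty)^n$, let $\langle z,z'\rangle_u=\sum_iz_iz_i'/u_i$, with norm $|\cdot|_u$. Parts (i) and (ii) below are classical, see \cite{JS,CG,CEM}. Part (iii) combines the ideas of shifted concentrations \cite{GKT} and of a smooth substitute for the entropy \cite{BRZ}.

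\begin{lemma}\label{lem:A}
\begin{itemize}
\item[(i)] $A_\alpha$ is smooth on $\R^n_+$ and $A_\alpha(u)\cV_0\subset\cV_0$. If $u_i=0$, then $(A_\alpha(u)z)_i$ is a positive multiple of $z_i$.
\item[(ii)] If $u\in(0,\infty)^n$, then $\langle A_\alpha(u)z,z\rangle_u\ge\nu|z|_u^2/\max(1,\sum_iu_i)$.
\item[(iii)] If $u\in\cA$, $\rho\in[B^{-1},B]^n$, $0<\eps\le1$ and $d=u+\eps\rho$, then
$\langle A_\alpha(u)z,z\rangle_d\ge(\nu-C\sqrt\eps)|z|_d^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in(0,\infty)^n$, the matrix $L_\alpha(u)$ is symmetric for $\langle\cdot,\cdot\rangle_u$, and
\[
\langle L_\alpha(u)z,z\rangle_u=\uk^\alpha|z|_u^2+\sum_{i<j}(\kappa^\alpha_{ij}-\uk^\alpha)u_iu_j\Big(\frac{z_i}{u_i}-\frac{z_j}{u_j}\Big)^2.
\]
Since $\sum_{i<j}u_iu_j(z_i/u_i-z_j/u_j)^2\le(\sum_iu_i)|z|_u^2$, its spectrum lies in $[\uk^\alpha,\ok^\alpha\max(1,\sum_iu_i)]$. This proves (ii), and $\det L_\alpha\ge(\uk^\alpha)^n$ on $\R^n_+$ by continuity. Each column of $L_\alpha(u)$ sums to $\uk^\alpha$. If $u_i=0$, the only nonzero entry of its $i$-th row is the positive diagonal one. This gives (i).

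For (iii), apply (ii) at $d$. The remaining error satisfies
\[
|\langle(A_\alpha(u)-A_\alpha(d))z,z\rangle_d|\le C\eps|z|\Big(\sum_iz_i^2/d_i^2\Big)^{1/2}\le C\sqrt\eps\,|z|_d^2.\qedhere
\]
\end{proof}

We fix once and for all a small $\eps_0>0$ and put $\eta(u)=\sum_i(u_i+\eps_0)\log(u_i+\eps_0)$, so that, by (iii),
\begin{equation}\label{eq:eta}
z\cdot\eta''(u)A_\alpha(u)z\ge\tfrac\nu4|z|^2\qquad(u\in\cA,\ z\in\R^n).
\end{equation}
The relative entropy $\eta(u|\tilde u)=\eta(u)-\eta(\tilde u)-\eta'(\tilde u)\cdot(u-\tilde u)$ is comparable to $|u-\tilde u|^2$ on $\cA\times\cA$.

\subsection{Entropy structure}

For a weak solution and $y\in(0,1)$, put $u_s(t,y)=c(t,y\ell_s)$ and $u_g(t,y)=c(t,1-y\ell_g)$. In both phases the interface is at $y=1$. Let $I$ be a compact time interval on which $\ell=\ell_\alpha$ is positive, and let $u=u_\alpha$. By density, \eqref{eq:weak} holds for Lipschitz test functions. We take $\varphi(t,x)=\psi(t,y)$ and integrate the term $\int yu\cdot\partial_y\psi$ by parts. This gives $u\in L^2(I;H^1)\cap H^1(I;(H^1)')$ and, for $\psi\in H^1(0,1;\R^n)$,
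\begin{equation}\label{eq:fixed}
\langle\partial_tu,\psi\rangle=-\frac1{\ell^2}\int_0^1A_\alpha(u)\partial_yu\cdot\partial_y\psi+\frac{\ell'}\ell\int_0^1y\,\partial_yu\cdot\psi+\frac{F_\alpha-\ell'c^\alpha}\ell\cdot\psi(1).
\end{equation}
Hence $u\in C(I;L^2)$, and the usual chain rule holds for smooth functions of one or two such maps. The $L^2$ norm of $c$ over $\Omega_\alpha$ is at most $\sqrt{\ell_\alpha}$, so we also get $c\in C(\R_+;L^2(0,1))$.

Given any state $(c,X)$, let $\rho_i=\beta_i$ on $(0,X)$ and $\rho_i=1$ on $(X,1)$. Define
\[
v_i=\frac{c_i}{\rho_i},\qquad \cH(c,X)=\sum_i\int_0^1c_i\log v_i,\qquad \omega(c,X)^2=\sum_i\omega_i^2,
\]
where $\omega_i$ is the essential oscillation of $\sqrt{v_i}$ over the whole of $(0,1)$. At fixed mass, $\cH$ is the free energy of \cite{CCCE} up to an additive constant. Note that $F_i=a_i(v_i^g-v_i^s)$ when $0<X<1$. We shall use the elementary inequalities
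\begin{equation}\label{eq:elem}
(r-r')(\log r-\log r')\ge4(\sqrt r-\sqrt{r'})^2,\qquad \frac4B(\nu r^2+r'^2)\ge\sigma(r+r')^2.
\end{equation}
The next result needs no additional assumption on the solution, in the spirit of \cite{BGT}.

\begin{proposition}\label{prop:H}
For every weak solution and all $0\le t_1\le t_2$,
\begin{equation}\label{eq:H}
\cH(t_2)+\sigma\int_{t_1}^{t_2}\omega(t)^2\,dt\le\cH(t_1).
\end{equation}
\end{proposition}

\begin{proof}
In the phase $\alpha$, let $e(c)=\sum_i(c_i+\eps\rho_i)\log(v_i+\eps)$. Test \eqref{eq:fixed} with $\ell e'(u)$. On $\{\ell_\alpha>0\}$ this gives
\[
\frac d{dt}\int_{\Omega_\alpha}e(c)=-\int_{\Omega_\alpha}\langle A_\alpha(c)\partial_xc,\partial_xc\rangle_{c+\eps\rho}+F_\alpha\cdot e'(c^\alpha)+\ell_\alpha'\big(e(c^\alpha)-c^\alpha\cdot e'(c^\alpha)\big).
\]
Since $\ell_\alpha'=\sum_iF_{\alpha,i}$, the last two terms add up to $\sum_iF_{\alpha,i}\log(v_i^\alpha+\eps)+O(\eps|\log\eps|)$. The right-hand side is integrable on bounded time intervals. The function $\int_{\Omega_\alpha}e(c)$ is continuous and vanishes where $\ell_\alpha=0$. So the identity may be integrated over any interval, with both sides set to zero on $\{\ell_\alpha=0\}$.

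Add the two phases and write $f_i=\sqrt{v_i+\eps}$. By Lemma~\ref{lem:A}(iii) and \eqref{eq:elem}, the dissipation is, up to $O(\eps|\log\eps|)$, at least
\[
\frac4B\sum_i\Big((\nu-C\sqrt\eps)\int_{\Omega_s\cup\Omega_g}|\partial_xf_i|^2+\mathbf 1_{\{0<X<1\}}|f_i^g-f_i^s|^2\Big).
\]
The oscillation of $f_i$ is at most $\|\partial_xf_i\|_{L^2(\Omega_s\cup\Omega_g)}$ plus its jump at the interface. We conclude by \eqref{eq:elem} and Fatou's lemma as $\eps\to0$.
\end{proof}

\subsection{Stationary states and a functional inequality}

For $X\in[0,1]$, set
\[
Z_i=1+X(\beta_i-1),\qquad \bar v_i=\frac{m_i}{Z_i},\qquad \bar c_i[X]=\rho_i\bar v_i,\qquad \Phi(X)=\sum_im_i\log\bar v_i.
\]
The profile $\bar c[X]$ has mass $m$, but it need not take values in $\cA$. It is Lipschitz in $X$ with values in $L^1$, and $\bar c[0]=\bar c[1]=m$. Every state of mass $m$ satisfies
\begin{equation}\label{eq:split}
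\cH(c,X)=\cR(c,X)+\Phi(X),\qquad \cR(c,X):=\sum_i\int_0^1c_i\log\frac{c_i}{\bar c_i[X]}\ge\frac12\|c-\bar c[X]\|_1^2,
\end{equation}
where the last step is Pinsker's inequality. With $S_s=\sum_i\beta_i\bar v_i$ and $S_g=\sum_i\bar v_i$, we have
\[
XS_s+(1-X)S_g=1,\qquad \Phi'=S_g-S_s,\qquad \Phi''\ge\gamma:=B^{-2}\sum_im_i(\beta_i-1)^2 .
\]
The equation $\Phi'=0$ is the Rachford-Rice equation of flash calculations \cite{RR}. At a root, $S_s=S_g=1$, and $(\bar c[X],X)$ is a stationary state. The pure phases $(m,0)$ and $(m,1)$ are stationary too, and there are no others \cite[Proposition 1]{CCCE}.

Suppose that $\beta\not\equiv1$, and let $\ovX$ be the minimizer of $\Phi$ on $[0,1]$. Put
\[
\Theta=\min\Big(\sum_im_i\beta_i,\sum_i\frac{m_i}{\beta_i}\Big),\qquad \Gamma=\frac{(1-\Theta)_+^2}{2\gamma},\qquad \lambda=\frac{\sigma}{B+8B^2/\gamma}.
\]
Since $\Phi'(0)=1-\sum_im_i\beta_i$ and $\Phi'(1)=\sum_im_i/\beta_i-1$, we have $0<\ovX<1$ exactly when $\Theta>1$, and $|\Phi'(\ovX)|=(1-\Theta)_+$. If $\beta\equiv1$, then $\Phi$ is constant and $V=0$. In that case only $X=X^0$ occurs, and we set $\ovX=X^0$, $\Theta=1$, $\Gamma=0$ and $\lambda=\sigma$. In both cases $\cE:=\cH-\Phi(\ovX)$ satisfies
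\begin{equation}\label{eq:coerc}
0\le\cR\le\cE,\qquad |X-\ovX|^2\le C\cE .
\end{equation}

\begin{proposition}\label{prop:FI}
Let $c:(0,1)\to\cA$ have mass $m$, and let $X\in[0,1]$. Then $\sigma\omega^2\ge\lambda\cR$. If $0<X<1$, then
\begin{equation}\label{eq:FI}
\sigma\omega^2\ge\lambda(\cE+\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the essential infimum and supremum of $v_i$. The mean of $v_i$ for the probability measure $\pi_i=\rho_i\,dx/Z_i$ is $\bar v_i$. Integrating $(q-v_i)(v_i-p)\ge0$ gives the Bhatia-Davis bound $\operatorname{Var}_{\pi_i}v_i\le(q-\bar v_i)(\bar v_i-p)$. With $\log r\le r-1$, we get
\[
\int v_i\log\frac{v_i}{\bar v_i}\,d\pi_i\le\frac{\operatorname{Var}_{\pi_i}v_i}{\bar v_i}\le p+q-\bar v_i-\frac{pq}{\bar v_i}\le(\sqrt q-\sqrt p)^2=\omega_i^2.
\]
Multiplying by $Z_i\le B$ and summing gives $\cR\le B\omega^2$. This proves the first claim, and the second if $\beta\equiv1$.

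Let now $\beta\not\equiv1$ and $0<X<1$. The volume-filling constraint says that $\sum_i\beta_iv_i=1$ in the solid and $\sum_iv_i=1$ in the gas. Since $|\sqrt{v_i}-\sqrt{\bar v_i}|\le\omega_i$ almost everywhere, the triangle inequality in $\R^n$ yields
\[
|\sqrt{S_s}-1|\le\sqrt B\,\omega,\qquad |\sqrt{S_g}-1|\le\omega.
\]
As $S_s,S_g\le B$, it follows that $|\Phi'(X)|\le4B\omega$. Between $\ovX$ and $X$, the derivative $\Phi'$ has the sign of $X-\ovX$. Therefore
\[
\Phi(X)-\Phi(\ovX)\le\frac1\gamma\int_{\ovX}^X\Phi'\Phi''=\frac{\Phi'(X)^2}{2\gamma}-\Gamma\le\frac{8B^2}\gamma\omega^2-\Gamma.
\]
Adding $\cR\le B\omega^2$ gives \eqref{eq:FI}.
\end{proof}

\subsection{Long-time behaviour}

\begin{theorem}\label{thm:long}
Let $(c,X)$ be any weak solution.
\begin{itemize}
\item[(i)] There is a stationary state $(\bar c[X^\infty],X^\infty)$, with $X^\infty\in\{0,\ovX,1\}$, such that
\[
\|c(t)-\bar c[X^\infty]\|_1+|X(t)-X^\infty|\le Ce^{-\lambda t/2}\qquad(t\ge0).
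\]
If the solution is absorbing, then $C$ depends only on $\beta$ and $m$. In that case $X^\infty=X(T)$ if $T<\infty$, and $X^\infty=\ovX$ if $T=\infty$.
\item[(ii)] If $\Theta<1$, then $T\le\lambda^{-1}\log(1+\cE(0)/\Gamma)$.
\item[(iii)] If $\cH(\cin,X^0)<\min(\Phi(0),\Phi(1))$, then $T=\infty$. In particular, for $\Theta>1$ the two-phase equilibrium is exponentially stable.
\end{itemize}
\end{theorem}

\begin{proof}
On $[0,T)$, inequalities \eqref{eq:H} and \eqref{eq:FI} give $\cE'\le-\lambda(\cE+\Gamma)$ in the sense of distributions. Since $\cE\ge0$, this proves (ii). It also gives $\cE(t)\le\cE(0)e^{-\lambda t}$ up to time $T$, where $\cE(0)$ is bounded in terms of $\beta$ and $m$. Part (iii) follows from $\Phi(X(t))\le\cH(t)\le\cH(0)$.

If $T=\infty$, then (i) follows from \eqref{eq:split} and \eqref{eq:coerc}. Suppose that $T<\infty$ and that the solution is absorbing. For $t\le T$,
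\[
|X(t)-X(T)|\le|X(t)-\ovX|+|X(T)-\ovX|\le Ce^{-\lambda t/2}.
\]
After time $T$, the term $\Phi(X)$ is constant, so $\cR'\le-\lambda\cR$. Thus $\cR(t)\le\cE(0)e^{-\lambda t}$ for all $t$, and (i) follows again.

For a general weak solution, put $f(t)=\Phi(X(t))$ if $X(t)\in\{0,1\}$, and $f(t)=\Phi(\ovX)$ otherwise. Then $\cH\ge f$, and $\sigma\omega^2\ge\lambda(\cH-f)$ by Proposition~\ref{prop:FI}. The function $f$ takes at most three values. So $f_\infty=\limsup_{t\to\infty}f(t)$ is attained at arbitrarily large times, and $f\le f_\infty$ for large $t$. Since $\cH$ is nonincreasing, we obtain
\[
0\le\cH(t)-f_\infty\le Ce^{-\lambda t}.
\]
If $f_\infty=\Phi(\ovX)$, we conclude by \eqref{eq:split} and \eqref{eq:coerc}.

Otherwise, $\sigma\omega^2\ge\lambda(f_\infty-\Phi(\ovX))>0$ whenever $0<X<1$. By \eqref{eq:H}, the set $\{t'>t:0<X(t')<1\}$ has measure at most $Ce^{-\lambda t}$. Outside this set $X'=0$ almost everywhere. Hence $X$ has a limit $X^\infty$, with $|X(t)-X^\infty|\le Ce^{-\lambda t}$. Looking at the times where $f=f_\infty$, we see that $X^\infty\in\{0,1\}$ and $f_\infty=\Phi(X^\infty)$. Finally $\cR=\cH-\Phi(X)\le Ce^{-\lambda t}$, and \eqref{eq:split} gives (i).
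\end{proof}

\subsection{Uniqueness}

Call a weak solution \emph{regular} if, for each $\alpha$, we have $\partial_yu_\alpha\in L^4(I;L^2(0,1))$ for every compact interval $I\subset[0,\infty)$ on which $\ell_\alpha>0$.

\begin{theorem}\label{thm:unique}
\begin{itemize}
\item[(i)] A regular absorbing solution is the only absorbing solution with its data. Every weak solution with these data coincides with it up to its contact time.
\item[(ii)] Assume that $\cin$ is $H^1$ in each phase, and that there are $\nu_s,\nu_g>0$ with
\begin{equation}\label{eq:close}
|A_\alpha(u)z-\nu_\alpha z|\le\tfrac16\nu_\alpha|z|\qquad(u\in\cA,\ z\in\cV_0).
\end{equation}
Then every absorbing solution is regular.
\end{itemize}
\end{theorem}

Condition \eqref{eq:close} always holds for $n=2$. For any $n$, it holds when the ratios $\ok^\alpha/\uk^\alpha$ are close enough to $1$. No relation between the two phases is needed.

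\begin{proof}
(i) Let $(\tilde c,\tilde X)$ be the regular solution and $(c,X)$ another one. We work on $[0,t_*]$ with $t_*<\min(T,\tilde T)$, where all lengths are bounded below. In each phase put
\[
w=u-\tilde u,\qquad \psi=\eta'(u)-\eta'(\tilde u),\qquad \tilde\psi=\eta''(\tilde u)w.
\]
The chain rule gives
\[
\frac d{dt}\int_0^1\eta(u|\tilde u)=\langle\partial_tu-\partial_t\tilde u,\psi\rangle+\langle\partial_t\tilde u,\psi-\tilde\psi\rangle.
\]
Let $e=|X-\tilde X|+\sum_\alpha\|w_\alpha\|_\infty$ and $g=1+\sum_\alpha\|\partial_y\tilde u_\alpha\|_2$. Then $|F-\tilde F|+|X'-\tilde X'|\le Ce$. Taylor's formula gives
\begin{align*}
|\psi|&\le Ce,& |\partial_y\psi-\eta''(u)\partial_yw|&\le Ce|\partial_y\tilde u|,\\
|\psi-\tilde\psi|&\le Ce^2,& |\partial_y(\psi-\tilde\psi)|&\le C(e|\partial_yw|+e^2|\partial_y\tilde u|).
\end{align*}
Moreover $\ell^{-2}A_\alpha(u)\partial_yu-\tilde\ell^{-2}A_\alpha(\tilde u)\partial_y\tilde u=\ell^{-2}A_\alpha(u)\partial_yw+O(e|\partial_y\tilde u|)$. Inserting these bounds in \eqref{eq:fixed} and using \eqref{eq:eta}, we find
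\[
\frac d{dt}\int_0^1\eta(u|\tilde u)\le-\frac\nu4\|\partial_yw\|_2^2+Ceg\|\partial_yw\|_2+Ce^2g^2.
\]
We now use $\frac d{dt}|X-\tilde X|^2\le Ce^2$, Young's inequality, and
\begin{equation}\label{eq:agmon}
\|w\|_\infty^2\le\|w\|_2^2+2\|w\|_2\|\partial_yw\|_2.
\end{equation}
The quantity $y_*=|X-\tilde X|^2+\sum_\alpha\int\eta(u_\alpha|\tilde u_\alpha)$ then satisfies $y_*'\le Cg^4y_*$, so it vanishes. By continuity, $T=\tilde T$ and the solutions agree up to that time. If both are absorbing, the same computation applies after $T$ to the remaining phase.

(ii) Fix $\alpha$ and an interval $[0,t_*]$ on which $\ell=\ell_\alpha>0$. Let $G(t)=\|\partial_yu(t)\|_2$, and let $r$ be a time with $G(r)<\infty$. Testing \eqref{eq:fixed} with $u(t)-u(r)$ gives
\begin{align*}
\frac12\frac d{dt}\|u(t)-u(r)\|_2^2&\le-\frac{\nu_\alpha}{\ell^2}\Big(\frac56G^2-\frac76G\,G(r)\Big)+C(1+G)\\
&\le-\frac{5\nu_\alpha}{12\ell^2}\Big(G^2-\frac{49}{25}G(r)^2\Big)+C(1+G).
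\end{align*}
Integrate from $r$ to $t$, and recall that $\ell$ is Lipschitz and bounded below. Since $49/25<2$, there are $k\in(1,2)$ and $t_0,C_0>0$ such that $D=G^2+C_0$ satisfies
\begin{equation}\label{eq:A1}
\int_r^tD\le k(t-r)D(r)\qquad\text{for }0\le r<t\le\min(r+t_0,t_*).
\end{equation}

This is a one-sided Muckenhoupt $A_1$ condition. We deduce $D\in L^2$ by the classical rising sun argument (compare \cite{BSW}). Take an interval $[r_0,r_1]$ of length at most $t_0$ with $D(r_0)<\infty$. For $\mu>\mu_0:=kD(r_0)$, let
\[
O=\Big\{r\in(r_0,r_1):\int_r^t(D-\mu)>0\text{ for some }t\in(r,r_1]\Big\}.
\]
By the rising sun lemma, $\int(D-\mu)=0$ over each component of $O$, except possibly one starting at $r_0$. Over that one the integral is nonpositive, by \eqref{eq:A1}. Up to null sets, $\{D>\mu\}\subset O\subset\{D>\mu/k\}$. Hence, with all integrals taken within $(r_0,r_1)$,
\[
\int(D-\mu)_+\le\int_{\{\mu/k<D\le\mu\}}(\mu-D).
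\]
Integrating over $\mu\in(\mu_0,M)$ and writing $D_M=\min(D,M)$, we get
\[
\|(D_M-\mu_0)_+\|_{L^2}\le(k-1)\|D_M\|_{L^2}.
\]
Since $k-1<1$, this bounds $\|D_M\|_{L^2}$ uniformly in $M$. Finitely many such intervals cover $[0,t_*]$, because $D(0)<\infty$ and $D$ is finite almost everywhere. For an absorbing solution, $\{\ell_\alpha>0\}$ is empty or an interval starting at $0$, so the solution is regular.
\end{proof}

\begin{remark}
A smooth entropy is used for weak-strong uniqueness on fixed domains in \cite{GHJ}. The condition stated there has time exponent $2$, which in dimension one would include every weak solution. The interpolation \eqref{eq:agmon} only gives us the exponent $4$, and we do not rely on that statement.
\end{remark}

\section{Finite volume scheme}\label{sec:fv}

We recall the scheme of \cite[Section 3]{CCCE}. Fluxes are indexed here by vertices instead of half-integers.

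\subsection{Discretization}

Let $h=1/N$ and $\xi_K=Kh$ for $0\le K\le N$. The time step $\tau$ satisfies
\begin{equation}\label{eq:CFL}
2V\tau<h.
\end{equation}
This is weaker than the condition $2\tau\max_i(a_i+a_i^{-1})<h$ of \cite{CCCE}. Let $K(X)$ be the smallest index minimizing $|\xi_K-X|$, and let $K^p=K(X^p)$. The state at step $p$ is of one of two kinds.
\begin{itemize}
\item In a \emph{two-phase} state, $2\le K^p\le N-1$. The mesh $\cT^p$ is the uniform mesh with the vertex $\xi_{K^p}$ moved to $X^p$.
\item In a \emph{one-phase} state, $X^p\in\{0,1\}$ and $\cT^p$ is the uniform mesh.
\end{itemize}
Cell $K$ lies between vertices $K-1$ and $K$, has length $\Delta_K^p$, and is solid if $K\le K^p$. We identify $c^p=(c_K^p)_K\in\cA^N$ with a piecewise constant function. The initial values are the cell averages of $\cin$. If $0<X^0<1$, we take $N$ so large that the initial state is two-phase.

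\subsection{Conservation laws}

Put $k=K^{p-1}$, and let $\cB^p=\{1,\dots,N-1\}\setminus\{k\}$ be the set of bulk vertices. For $c\in\cA^N$, write $\delta_Kc=c_{K+1}-c_K$. Let $\hat c_{i,K}$ be the logarithmic mean of $c_{i,K}$ and $c_{i,K+1}$, extended by continuity, so that it vanishes if one of them does. It lies between these two values, and $\sum_i\hat c_{i,K}\le1$. The fluxes are
\[
J_0=J_N=0,\qquad J_K=-A_\alpha(\hat c_K)\frac{\delta_Kc}h\quad(K\in\cB^p),\qquad J_k=-F,
\]
where $\alpha=s$ for $K<k$ and $\alpha=g$ for $K>k$. Here $F_i=a_ic_{i,k+1}-a_i^{-1}c_{i,k}$ if the state $p-1$ is two-phase, and $F=0$ otherwise.

One seeks $c^{p,\star}\in\cA^N$, with associated fluxes $J_K^p$ and $F^p$, such that
\begin{equation}\label{eq:scheme}
\Delta_K^{p,\star}c_K^{p,\star}-\Delta_K^{p-1}c_K^{p-1}+\tau(J_K^p-J_{K-1}^p)=0,\qquad X^{p,\star}=X^{p-1}+\tau\sum_iF_i^p.
\end{equation}
The lengths $\Delta_K^{p,\star}$ are those of the mesh $\cT^{p,\star}$, obtained from $\cT^{p-1}$ by moving vertex $k$ to $X^{p,\star}$. They are positive, since $|X^{p,\star}-X^{p-1}|\le V\tau<h/2$.

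\subsection{Post-processing}

If the state $p-1$ is two-phase and $K(X^{p,\star})=1$, respectively $N$, we set $X^p=0$, respectively $1$. Otherwise $X^p=X^{p,\star}$. In all cases, $c^p$ consists of the averages of $c^{p,\star}$ over the cells of $\cT^p$.

Between two-phase states, this is exactly the projection and averaging step of \cite{CCCE}. When a phase is removed, \cite{CCCE} prescribes only $X^p$, and averaging is the natural conservative choice. Let $P\in[0,\infty]$ be the index of the first one-phase state. If $1\le P<\infty$, then $|X^P-X^{P,\star}|\le3h/2$.

\section{Numerical analysis}\label{sec:num}

We first establish solvability and dissipation, then the discrete long-time behaviour, and finally convergence. The last two results apply to any solution of the scheme. The symbols $\cH^p$, $\cH^{p,\star}$, and so on denote the functionals of Section~\ref{sec:model} evaluated at $(c^p,X^p)$ and $(c^{p,\star},X^{p,\star})$.

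\subsection{Existence and free energy dissipation}

The following is \cite[Theorem 1]{CCCE} under the weaker condition \eqref{eq:CFL}, with a quantitative dissipation. Existence is obtained by the classical fixed point argument for inward maps \cite{HaBe}.

\begin{proposition}\label{prop:step}
Let $c^{p-1}\in\cA^N$ have mass $m$. Then \eqref{eq:scheme} has a solution in $\cA^N$. Every such solution has positive entries and mass $m$, and satisfies
\begin{gather}
\cH^{p,\star}+\tau\max\Big\{\sigma(\omega^{p,\star})^2,\ \frac\nu h\sum_{K\in\cB^p}|\delta_Kc^{p,\star}|^2\Big\}\le\cH^{p-1},\label{eq:dH}\\
\cH^p\le\cH^{p,\star}+|X^p-X^{p,\star}|\log B.\label{eq:post}
\end{gather}
\end{proposition}

\begin{proof}
Eliminating $X^{p,\star}$, the system becomes $c=c^{p-1}+\tau\,\cU(c)$, where
\[
\Delta_K^{p-1}\cU_K(c)=J_{K-1}-J_K-\big(\mathbf 1_{K=k}-\mathbf 1_{K=k+1}\big)\Big(\sum_jF_j\Big)c_K.
\]
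The map $\cU$ is continuous on $\cA^N$. By Lemma~\ref{lem:A}(i), $\cU_K(c)\in\cV_0$. By the same lemma and the form of $F$, if $c_{i,K}=0$ then $\cU_{i,K}(c)\ge0$, with strict inequality if $c_i$ is positive in a neighbouring cell. So $\cU(c)$ lies in the tangent cone of the polytope $\cA^N$ at $c$.

Let $\Pi$ be the Euclidean projection onto $\cA^N$. By Brouwer's theorem, $c\mapsto\Pi(c^{p-1}+\tau\cU(c))$ has a fixed point $c$. The vector $c^{p-1}-c+\tau\cU(c)$ belongs to both the normal cone and the tangent cone at $c$, so it is zero.

Summing \eqref{eq:scheme} over $K$ gives mass conservation. If a solution had $c_{i,K}=0$, then $\cU_{i,K}\le0$, so $c_i$ would vanish in the neighbouring cells. It would then vanish everywhere, contradicting $m_i>0$.

Multiply \eqref{eq:scheme} by $\log v_K^{p,\star}$ and sum. Since $c_K^{p-1}$ and $c_K^{p,\star}$ lie in $\cA$, Gibbs' inequality gives $c_K^{p-1}\cdot\log v_K^{p,\star}\le c_K^{p-1}\cdot\log v_K^{p-1}$. Hence, dropping the superscripts on the right,
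\[
\frac{\cH^{p-1}-\cH^{p,\star}}\tau\ge-\sum_{K=1}^{N-1}J_K\cdot\delta_K\log v.
\]
At a bulk vertex, $\delta_K\log v_i=\delta_Kc_i/\hat c_{i,K}$. By Lemma~\ref{lem:A}(ii), the corresponding term is at least $\frac\nu h|\delta_Kc|^2_{\hat c_K}$. This is at least $\frac\nu h|\delta_Kc|^2$, and by \eqref{eq:elem} it is also at least $\frac{4\nu}{Bh}|\delta_K\sqrt v|^2$. In a two-phase step, the interface term is at least $\frac4B|\delta_k\sqrt v|^2$. Finally,
\[
\omega_i\le\Big(\frac1h\sum_{K\in\cB^p}|\delta_K\sqrt{v_i}|^2\Big)^{1/2}+|\delta_k\sqrt{v_i}|,
\]
where the last term is absent in a one-phase step. So \eqref{eq:elem} gives \eqref{eq:dH}.

As $X^p$ is a vertex of $\cT^p$, Jensen's inequality gives $\cH^p\le\cH(c^{p,\star},X^p)$. The functional $\cH$ is $(\log B)$-Lipschitz in $X$, which proves \eqref{eq:post}.
\end{proof}

\subsection{Long-time behaviour of the discrete solutions}

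\begin{theorem}\label{thm:discrete}
There are $C,h_0>0$, depending only on $\beta$ and $m$, such that for $h\le h_0$ every discrete solution satisfies
\[
\|c^p-\bar c[X_h^\infty]\|_1+|X^p-X_h^\infty|\le C(1+\lambda\tau)^{-p/4}\qquad(p\ge0).
\]
Here $X_h^\infty=X^P$ if $P<\infty$, and $X_h^\infty=\ovX$ otherwise. If $\Theta<1$, then $(1+\lambda\tau)^P\le1+\cE^0/\Gamma$.
\end{theorem}

\begin{proof}
Let $q=(1+\lambda\tau)^{-1}$. For $1\le p\le P$ we have $0<X^{p,\star}<1$. So \eqref{eq:dH} and \eqref{eq:FI} give
\[
\cE^{p,\star}+\Gamma\le q(\cE^{p-1}+\Gamma),
\]
and $\cE^p\le\cE^{p,\star}$ if $p<P$. This proves the bound on $P$, and also $\cE^{p,\star}\le q^p\cE^0$. If $P=\infty$, we conclude by \eqref{eq:split} and \eqref{eq:coerc}.

Suppose that $1\le P<\infty$, which forces $\beta\not\equiv1$. Take $3h_0$ to be the least positive number among $\ovX$ and $1-\ovX$. Then either $X^P=\ovX$ or $|X^P-\ovX|\ge3h$. In both cases
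\[
|X^P-X^{P,\star}|\le|X^{P,\star}-\ovX|\le Cq^{P/2}.
\]
It follows that $|X^p-X^P|\le Cq^{p/2}$ for all $p$. By \eqref{eq:post} and the Lipschitz continuity of $\Phi$, it also follows that $\cR^P\le Cq^{P/2}$.

For $p>P$, including the case $P=0$, inequality \eqref{eq:dH} and Proposition~\ref{prop:FI} give $\cR^p\le q\cR^{p-1}$. Thus $\cR^p\le Cq^{p/2}$ for all $p$, and we conclude by \eqref{eq:split}.
\end{proof}

\subsection{Convergence and existence of weak solutions}

For $t\in((p-1)\tau,p\tau]$, set $c_h(t)=c^p$ and $X_h(t)=X^p$.

\begin{theorem}\label{thm:conv}
Let $\cin:(0,1)\to\cA$ be measurable with $m_i>0$ for all $i$, and let $X^0\in[0,1]$. Consider any sequence of discrete solutions with $h\to0$, $\tau\to0$ and \eqref{eq:CFL}. There are a subsequence and a weak solution $(c,X)$ of \eqref{eq:model} such that
\begin{equation}\label{eq:conv}
\sup_{t\ge0}\Big(\|c_h(t)-c(t)\|_2+|X_h(t)-X(t)|\Big)\longrightarrow0.
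\end{equation}
Moreover, \eqref{eq:model} has a global absorbing solution with these data. If it is regular, in particular under the assumptions of Theorem~\ref{thm:unique}(ii), then the whole sequence converges to it, uniformly up to its contact time.
\end{theorem}

\begin{proof}
For $t\in((p-1)\tau,p\tau]$, put $k=K^{p-1}$ and
\[
c_h^\star=c^{p,\star},\qquad F_h=F^p,\qquad c_h^s=c_k^{p,\star},\qquad c_h^g=c_{k+1}^{p,\star},
\]
with the value $0$ if the cell does not exist. On the dual cell $(\xi_K-h/2,\xi_K+h/2)$ of a vertex $K\in\cB^p$, put
\[
G_h=\delta_Kc^{p,\star}/h,\qquad J_h=J_K^p,\qquad \hat c_h=\hat c^{p,\star}_K.
\]
Elsewhere put $G_h=J_h=0$ and $\hat c_h=c_h^\star$.

The functional $\cH$ is bounded, and the last term of \eqref{eq:post} is nonzero for at most one $p$. So \eqref{eq:dH} gives
\[
\|G_h\|_{L^2(Q)}+\|J_h\|_{L^2(Q)}\le C.
\]
Along a subsequence, $G_h\rightharpoonup G$ and $J_h\rightharpoonup J$ in $L^2(Q)$. Also $F_h$, $c_h^s$, $c_h^g$ converge weakly-$*$ in $L^\infty(\R_+)$ to limits $F$, $c^s$, $c^g$. Outside an $O(h)$ neighbourhood of $X_h(t)$, we have $c_h=c_h^\star$ and $|\hat c_h-c_h^\star|\le h|G_h|$.

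\medskip\noindent\textbf{Step 1: primitives.}
Let $W^p(x)=\int_0^xc^p$, and let $W_h$ be the corresponding step function of time. Averaging does not change the primitive at the vertices of $\cT^p$. If $|K-K^{p-1}|\ge2$, then $\xi_K$ is a vertex of $\cT^{p-1}$, $\cT^{p,\star}$ and $\cT^p$. Summing \eqref{eq:scheme} over the first $K$ cells, or over the solid cells, we obtain the exact identities
\begin{align}
W^p(\xi_K)-W^{p-1}(\xi_K)&=-\tau J_K^p&&\text{if }|K-K^{p-1}|\ge2,\label{eq:W1}\\
W^p(X^p)-W^{p-1}(X^{p-1})&=\tau F^p&&\text{if }p\ne P.\label{eq:W2}
\end{align}
For $p=P$, identity \eqref{eq:W2} holds up to $O(h)$.

Let $p<p'$ and $r=(p'-p)\tau$. Between these steps, the interface stays within $Vr+2h$ of $X^p$. So \eqref{eq:W1} applies at all the intermediate steps to every vertex farther than $Vr+4h$ from $X^p$. The functions $W^p$ are bounded and $1$-Lipschitz. Treating the far and the near vertices separately, we get
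\[
\|W^{p'}-W^p\|_1\le C(\sqrt r+r+h).
\]
By the Arzel\`a-Ascoli theorem, along a subsequence, $X_h\to X$ locally uniformly on $\R_+$ and $W_h\to W$ locally uniformly on $\R_+\times[0,1]$. The limit $X$ is Lipschitz. The limit $W$ is continuous and $1$-Lipschitz in $x$, with $W(t,0)=0$ and $W(t,1)=m$. The function $c=\partial_xW$ takes values in $\cA$ and satisfies $c(0)=\cin$. Moreover $c_h(t_h)\rightharpoonup c(t)$ in $L^2(0,1)$ whenever $t_h\to t$.

On a compact subset of $Q_s\cup Q_g$, identity \eqref{eq:W1} applies to all vertices once $h$ is small. Hence $\partial_tW=-J$ in $Q_s\cup Q_g$. As $W$ is continuous across the Lipschitz graph of $X$, it belongs to $H^1((0,t_*)\times(0,1))$ for every $t_*$. Together with \eqref{eq:W2}, this gives
\begin{equation}\label{eq:Wlim}
\partial_tW=-J\ \text{ in }Q,\qquad W(t,X(t))=W(0,X^0)+\int_0^tF.
\end{equation}
Since $W(t,X(t))$ is constant on $\{X=0\}$ and on $\{X=1\}$, we have $F=0$ almost everywhere on these sets.

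\medskip\noindent\textbf{Step 2: strong convergence.}
Comparing a function $f$ with its averages over $M$ equal intervals gives
\[
\|f\|_1\le\frac{\operatorname{TV}(f)}M+2M\sup_x\Big|\int_0^xf\Big|.
\]
We have $\operatorname{TV}(c_h^\star(t))\le2+\|G_h(t)\|_2$, and the primitives of $c_h^\star$ converge locally uniformly. Applying the inequality to differences shows that $(c_h^\star)$ is a Cauchy sequence in $L^1((0,t_*)\times(0,1))$. Being bounded, $c_h^\star$, $c_h$ and $\hat c_h$ converge to $c$ in $L^2((0,t_*)\times(0,1))$. On compact subsets of $Q_\alpha$, we have $J_h=-A_\alpha(\hat c_h)G_h$ for small $h$. Therefore $J=-A_\alpha(c)G$ in $Q_\alpha$.

\medskip\noindent\textbf{Step 3: traces.}
Let $x<X_h(t)-2h$ and $\alpha=s$, or $x>X_h(t)+2h$ and $\alpha=g$. Summing the increments of $c^{p,\star}$ between $x$ and the interface cell gives
\[
\Big|c_h^\star(t,x)-c_h^\alpha(t)-\int_{X_h(t)}^xG_h(t,y)\,dy\Big|\le C\sqrt h\,\|G_h(t)\|_2.
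\]
Indeed, the sum is the integral of $G_h$ over an interval whose endpoints are within $O(h)$ of $x$ and $X_h(t)$. Passing to weak limits,
\[
c(t,x)=c^\alpha(t)+\int_{X(t)}^xG(t,y)\,dy\qquad\text{a.e. in }Q_\alpha.
\]
So $G=\partial_xc$ in $Q_\alpha$, and $c^\alpha$ is the trace of $c$ whenever $\ell_\alpha>0$. On compact subsets of $\{0<X<1\}$, all steps are two-phase for small $h$. There $F_h$ is a fixed linear function of $(c_h^s,c_h^g)$. Together with Step 1, this proves \eqref{eq:BV}.

\medskip\noindent\textbf{Step 4: weak formulation.}
For a test function $\varphi$,
\[
\int_0^Xc\cdot\varphi=W(t,X)\cdot\varphi(t,X)-\int_0^XW\cdot\partial_x\varphi.
\]
By \eqref{eq:Wlim}, the right-hand side is absolutely continuous in time. In its derivative, the two terms containing $X'$ cancel, and there remains
\begin{multline*}
F\cdot\varphi(t,X)+W(t,X)\cdot\partial_t\varphi(t,X)+\int_0^X(J\cdot\partial_x\varphi-W\cdot\partial_x\partial_t\varphi)\\
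=F\cdot\varphi(t,X)+\int_0^X(c\cdot\partial_t\varphi+J\cdot\partial_x\varphi).
\end{multline*}
This gives \eqref{eq:weak} for the solid. The gas is treated in the same way with $W-m$ in place of $W$. Thus $(c,X)$ is a weak solution. In particular $c\in C(\R_+;L^2)$ and $\cH(t)$ is continuous.

\medskip\noindent\textbf{Step 5: uniformity in time.}
We use the energy argument of Droniou and Eymard \cite{DE}. After a further extraction, $c_h(r)\to c(r)$ in $L^2(0,1)$ for almost every $r$, and also for $r=0$. Let $t_h\to t$, and take such an $r<t$, or $r=0$ if $t=0$. Proposition~\ref{prop:step} gives $\cH_h(t_h)\le\cH_h(r)+Ch$ for small $h$, where $\cH_h=\cH(c_h,X_h)$. Letting $h\to0$ and then $r\to t$, we get
\[
\limsup\cH_h(t_h)\le\cH(t).
\]
The part of $\cH_h(t_h)$ which is linear in $c_h$ converges by Step 1. The function $z\log z-z^2/2$ is convex on $[0,1]$, so weak lower semicontinuity gives $\limsup\|c_h(t_h)\|_2\le\|c(t)\|_2$. Hence $c_h(t_h)\to c(t)$ strongly, and the convergence is uniform on compact time intervals.

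Once $h\le h_0$ and $\lambda\tau\le1$, Theorem~\ref{thm:discrete} gives
\[
\|c_h(t)-c_h(t_*)\|_1+|X_h(t)-X_h(t_*)|\le Ce^{-\lambda t_*/8}\qquad(t\ge t_*).
\]
The limit inherits this bound. Since all the functions are bounded, \eqref{eq:conv} follows by taking $t_*$ large.

\medskip\noindent\textbf{Step 6: absorbing solutions.}
If $T<\infty$, apply the above to the data $(c(T),X(T))$. The scheme is then one-phase at all steps, so its limit has a constant interface. By continuity in $L^2$, gluing this limit to $(c,X)$ at time $T$ gives an absorbing weak solution. If it is regular, then by Theorem~\ref{thm:unique}(i) every subsequential limit coincides with it up to time $T$. This proves the last claim.
\end{proof}

\section{Disappearance of a phase}\label{sec:ext}

We now examine when a phase disappears. When $0<X<1$, formula \eqref{eq:BV} shows that the weighted solid mass $Y=\sum_ia_i\int_0^Xc_i\ge0$ satisfies
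\begin{equation}\label{eq:Y}
Y'=\sum_ia_iF_i=\sum_i\beta_ic_i^g-1.
\end{equation}

\begin{lemma}\label{lem:under}
Let $q\in H^1(0,1;\cA)$ satisfy $\zeta:=1-\sum_i\beta_iq_i(1)>0$. There is $t_1>0$, depending only on $q$ and the coefficients, with the following property. Every weak solution with $X^0\le1/2$ and $u_g(0)=q$ satisfies
\[
X(t)\le\frac34,\qquad \int_0^t\Big(\sum_i\beta_ic_i^g-1\Big)\le-\frac{\zeta t}2\qquad(0\le t\le t_1).
\]
\end{lemma}

\begin{proof}
For $t\le1$ with $Vt\le1/4$, we have $X\le3/4$. Test \eqref{eq:fixed} for $u=u_g$ with $\eta'(u)-\eta'(q)$. By \eqref{eq:eta},
\[
\frac d{dt}\int_0^1\eta(u|q)\le-\frac\nu8\|\partial_yu\|_2^2+C.
\]
So $w=u-q$ satisfies $\|w(t)\|_2^2+\int_0^t\|\partial_yw\|_2^2\le Ct$. Then \eqref{eq:agmon} gives $\int_0^t|c^g-q(1)|^2\le Ct^{3/2}$. Hence $\int_0^t|c^g-q(1)|\le Ct^{5/4}$, which proves the claim.
\end{proof}

The first consequence is that the masses alone do not determine the final state, even if $\Theta>1$ or $\ovX=1$.

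\begin{proposition}\label{prop:trap}
Assume that $\beta_j<1$ for some $j$. For every $m\in\cA$ with positive entries, there are data of mass $m$, with $0<X^0<1$, such that every weak solution has $T<\infty$ and $X(T)=0$.
\end{proposition}

\begin{proof}
Choose $q\in H^1(0,1;\cA)$ with mean $m$ and $q_j(1)=1$. Take $\cin=m$ in the solid and $u_g(0)=q$. By \eqref{eq:Y} and Lemma~\ref{lem:under}, $0\le Y(t)\le\sqrt BX^0-\zeta t/2$ for $t\le\min(T,t_1)$. If $X^0$ is small, this forces $T<t_1$, and then $X(T)=0$.
\end{proof}

The second consequence is that the scheme selects an absorbing solution at a transversal contact.

\begin{proposition}\label{prop:transversal}
Let $(c,X)$ be a limit in Theorem~\ref{thm:conv}, with $0<T<\infty$ and $c(T)\in H^1(0,1)$. Assume that either $X(T)=0$ and $\sum_i\beta_ic_i(T,0)<1$, or $X(T)=1$ and $\sum_ic_i(T,1)/\beta_i<1$. Then $(c,X)$ is absorbing.
\end{proposition}

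\begin{proof}
We treat the first case; the second is symmetric. Along a subsequence, $P\tau\to T'\in[T,\infty]$, and $X$ is constant after $T'$. In every two-phase step, $\sum_ia_iF_{h,i}=\sum_i\beta_ic^g_{h,i}-1$. By Step 3 of the previous proof of Theorem~\ref{thm:conv}, identity \eqref{eq:Y} therefore holds for almost every $t<T'$ with $X(t)<1$, even where $X(t)=0$. If $T'>T$, then Lemma~\ref{lem:under}, applied from time $T$, makes $Y$ negative shortly after $T$. This is impossible, so $T'=T$.
\end{proof}

Finally, the strict inequality in Theorem~\ref{thm:long}(ii) cannot be relaxed.

\begin{proposition}\label{prop:critical}
Let $n=2$, $\beta=(4,\frac14)$ and $X^0=\frac14$. Let $\cin=(\frac45,\frac15)$ in the solid and $\cin=(0,1)$ in the gas. Then $\Theta=1$, so there is no two-phase equilibrium. Nevertheless, every weak solution has $T=\infty$, and for some constants $C_1,C_2>0$,
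\[
C_1\exp\Big(-\frac{16\pi^2t}{9\kappa_{12}^g}\Big)\le X(t)\le C_2e^{-\lambda t/2}.
\]
\end{proposition}

\begin{proof}
Here $m=(\frac15,\frac45)$, so $\Theta=1$ and $\ovX=0$. The matrices are scalar: $A_s=\kappa^s_{12}$ and $A_g=1/\kappa_{12}^g$. Let $z=c_1-\frac45$ in the solid and $z=c_1-\frac15$ in the gas. For $t<T$,
\[
F_1=2z^g-\tfrac12z^s,\qquad F_2=2z^s-\tfrac12z^g,\qquad X'=\tfrac32(z^s+z^g),
\]
and
\[
F_1-X'c_1^\alpha=(2c_2^\alpha+\tfrac12c_1^\alpha)z^g-(\tfrac12c_2^\alpha+2c_1^\alpha)z^s.
\]
Test \eqref{eq:fixed} with $(z_+,0)$ in each phase. On compact subintervals of $[0,T)$, the boundary terms are at most $Cz_+^sz_+^g$. Since $z(0)\le0$, inequality \eqref{eq:agmon} and Gronwall's lemma give $z\le0$ on $[0,T)$. Hence $X'\le0$ and $X\le\frac14$.

Let $\varphi(x)=\sin(\frac{4\pi}3(x-\frac14))$ on $(\frac14,1)$, extended by zero, and let $f(t)=-\int z\varphi$. Then $f(0)>0$. Since $\varphi(X)=0$, formula \eqref{eq:weak} gives
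\[
\kappa_{12}^gf'=\int_{1/4}^1\partial_xz\,\varphi'=\big[z\varphi'\big]_{1/4}^1-\frac{16\pi^2}9f\ge-\frac{16\pi^2}9f.
\]
Mass conservation reads $\frac35X=-\int_0^1z$, and this is at least $f$. This proves the lower bound on $[0,T)$, and therefore $T=\infty$. The upper bound is Theorem~\ref{thm:long}(i).
\end{proof}

\section{Perspectives}\label{sec:persp}

Two questions remain open. The first is uniqueness for arbitrary coefficients. By Theorem~\ref{thm:unique}, it would follow from an $L^4_tL^2_x$ bound on the gradient. To our knowledge, no such bound is available for general coefficients even for one phase on a fixed interval; the structures found in \cite{Bo1,Bo2} may help for three species.

The second concerns contacts not covered by Proposition~\ref{prop:transversal}. A limit of the scheme solves \eqref{eq:model} and equilibrates exponentially in all cases. However, we have not excluded that its interface touches the boundary and then leaves it. An error estimate confirming the first order observed numerically in \cite{CCCE} would also be of interest.

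\begin{thebibliography}{99}
\small
\bibitem{BE} A. Bakhta, V. Ehrlacher, Cross-diffusion systems with non-zero flux and moving boundary conditions, ESAIM Math. Model. Numer. Anal. 52 (2018).
\bibitem{BBEP} J. Berendsen, M. Burger, V. Ehrlacher, J.-F. Pietschmann, Uniqueness of strong solutions and weak-strong stability in a system of cross-diffusion equations, J. Evol. Equ. 20 (2020).
\bibitem{BGT} L. C. Berselli, S. Georgiadis, A. E. Tzavaras, Absence of anomalous dissipation for weak solutions of the Maxwell-Stefan diffusion system, Nonlinearity 38 (2025).
\bibitem{BSW} B. Bojarski, C. Sbordone, I. Wik, The Muckenhoupt class $A_1(\R)$, Studia Math. 101 (1992).
\bibitem{Bo1} D. Bothe, Global strong solutions for Maxwell-Stefan diffusion with additive friction coefficients, arXiv:2609.06732.
\bibitem{Bo2} D. Bothe, Global strong solutions for the ternary Maxwell-Stefan diffusion system, arXiv:2610.00162.
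\bibitem{BRZ} M. Braukhoff, C. Raithel, N. Zamponi, Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure, J. Math. Pures Appl. 166 (2022).
\bibitem{CCCE} C. Canc\`es, J. Cauvin-Vila, C. Chainais-Hillairet, V. Ehrlacher, Cross-diffusion systems coupled via a moving interface, Interfaces Free Bound., doi:10.4171/IFB/536. Numbering refers to arXiv:2407.15457.
\bibitem{CCD} C. Canc\`es, C. Chainais-Hillairet, A. Dupouy, Finite volumes for a dissipative free boundary problem, arXiv:2509.14908.
\bibitem{CEM} C. Canc\`es, V. Ehrlacher, L. Monasse, Finite volumes for the Stefan-Maxwell cross-diffusion system, IMA J. Numer. Anal. 44 (2024).
\bibitem{CG} C. Canc\`es, B. Gaudeul, A convergent entropy diminishing finite volume scheme for a cross-diffusion system, SIAM J. Numer. Anal. 58 (2020).
\bibitem{CMZ} C. Chainais-Hillairet, B. Merlet, A. Zurek, Convergence of a finite volume scheme for a parabolic system with a free boundary modeling concrete carbonation, ESAIM Math. Model. Numer. Anal. 52 (2018).
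\bibitem{DE} J. Droniou, R. Eymard, Uniform-in-time convergence of numerical methods for non-linear degenerate parabolic equations, Numer. Math. 132 (2016).
\bibitem{GHJ} N. Geltner, M. Heitzinger, A. J\"ungel, Improved weak-strong uniqueness for general cross-diffusion systems, arXiv:2608.11982.
\bibitem{GKT} S. Georgiadis, H. Kim, A. E. Tzavaras, Renormalized solutions for the Maxwell-Stefan system with an application to uniqueness of weak solutions, arXiv:2311.10465.
\bibitem{HaBe} B. R. Halpern, G. M. Bergman, A fixed-point theorem for inward and outward maps, Trans. Amer. Math. Soc. 130 (1968).
\bibitem{HB} K. Hopf, M. Burger, On multi-species diffusion with size exclusion, Nonlinear Anal. 224 (2022).
\bibitem{HT} K. Hopf, B. Q. Tang, Renormalised solutions to reaction-diffusion systems with interface conditions: global existence and weak-strong uniqueness, arXiv:2602.22166.
\bibitem{HJT} X. Huo, A. J\"ungel, A. E. Tzavaras, Weak-strong uniqueness for Maxwell-Stefan systems, SIAM J. Math. Anal. 54 (2022).
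\bibitem{JS} A. J\"ungel, I. V. Stelzer, Existence analysis of Maxwell-Stefan systems for multicomponent mixtures, SIAM J. Math. Anal. 45 (2013).
\bibitem{MVZ} B. Merlet, J. Venel, A. Zurek, Analysis of a one dimensional energy dissipating free boundary model with nonlinear boundary conditions. Existence of weak solutions, arXiv:2212.03642.
\bibitem{RR} H. H. Rachford, J. D. Rice, Procedure for use of electronic digital computers in calculating flash vaporization hydrocarbon equilibrium, J. Petroleum Technology 4 (1952).
\bibitem{SW} C. Seis, D. Winkler, A well-posedness result for a system of cross-diffusion equations, arXiv:2011.09186.
\end{thebibliography}

\end{document}
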